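\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\Log}{\operatorname{Log}}

\begin{document}

\title{A short proof of the amoeba dimension formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Draisma--Rau--Yuen formula for the dimension of an amoeba
by taking one limit along a curve. The optimal torus is the connected
stabiliser of the product of the variety with its complex conjugate.
\end{abstract}

\maketitle

\section{Introduction and main result}

Consider a closed, irreducible subvariety $X$ of the torus $(\CC^*)^n$.
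Its \emph{amoeba} $\cA(X)\subseteq\RR^n$ is its image under
\[ \Log(z_1,\ldots,z_n):=(\log|z_1|,\ldots,\log|z_n|). \]
Points of the torus are multiplied coordinatewise. We reserve the bar
for Zariski closure and write $\sigma$ for coordinatewise complex
conjugation. The diffeomorphism $\frac12\Log:\RR_{>0}^n\to\RR^n$
identifies $\cA(X)$ with the semi-algebraic set
\[ N:=\{x\,\sigma(x)\mid x\in X\}\subseteq\RR_{>0}^n, \]
so that $\dim_\RR\cA(X)=\dim_\RR N$. Nisse and Sottile \cite{NS} asked
what makes this number smaller than $2\dim_\CC X$. Invariance of $X$
under a subtorus is one cause, but not the only one.

\begin{ex}[a plane]\label{ex:plane}
No nontrivial subtorus preserves the plane $1+z_1+z_2+z_3=0$ in
$(\CC^*)^3$. Still, its amoeba lies in $\RR^3$ and cannot have
dimension $4$. \hfill$\clubsuit$
\end{ex}

Draisma, Rau and Yuen found the complete answer.

\begin{thm}[\cite{DRY}]\label{thm:main}
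For every closed, irreducible subvariety $X\subseteq(\CC^*)^n$,
\begin{align*}
\dim_\RR\cA(X)
&=\min_{\rT\subseteq\rS}\
  \bigl(2\dim_\CC X+2\dim_\CC\rT-\dim_\CC\rS\bigr)\\
&=\min_{\rS}\
  \bigl(2\dim_\CC\overline{\rS\cdot X}-\dim_\CC\rS\bigr).
\end{align*}
The first minimum runs over the pairs of subtori
$\rT\subseteq\rS\subseteq(\CC^*)^n$ for which $\overline{\rT\cdot X}$
is $\rS$-stable, and the second over all subtori
$\rS\subseteq(\CC^*)^n$.
\end{thm}

The proof in \cite{DRY}, the only earlier one that we know for
arbitrary $X$, studies the real fibres of $\Log$. It combines Sard's
theorem with a rationality lemma for spans of tangent spaces, which
rests on the generation theorem for algebraic groups. It then
integrates vector fields to a real torus action and finishes with an
induction on $n$ in two cases. The proof below needs none of these steps.

For closed, irreducible $X,Y\subseteq(\CC^*)^n$, the \emph{Hadamard
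product} $X*Y:=\overline{X\cdot Y}$ is irreducible of dimension at most
$\dim_\CC X+\dim_\CC Y$. The following identity moves the problem into
complex algebraic geometry. It is due to Antolini, Dewar and Tanigawa
\cite[Section~6]{ADT}, who use it to reprove the formula of \cite{DEPRY}
for linear spaces. We include a proof in Section~\ref{sec:torus}.

\begin{lm}\label{lm:conj}
We have $\dim_\RR\cA(X)=\dim_\CC\bigl(X*\sigma(X)\bigr)$.
\end{lm}

This gives the upper bounds at once, in a form that shows what is left
to do.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Put $Z:=X*\sigma(X)$, and let $\rS$ be a subtorus of dimension $k$.
Choose monomial coordinates in which $\rS=(\CC^*)^k\times\{1\}$; such a
change of coordinates commutes with $\sigma$ and with products. Let
$Y\subseteq(\CC^*)^{n-k}$ be the closure of the projection of $X$ to
the last $n-k$ coordinates. The projection of $Z$ then has closure
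$Y*\sigma(Y)$, so
\begin{equation}\label{eq:split}
\overline{\rS\cdot X}=(\CC^*)^k\times Y
\quad\text{and}\quad
\overline{\rS\cdot Z}=(\CC^*)^k\times\bigl(Y*\sigma(Y)\bigr).
\end{equation}
Since $Z\subseteq\overline{\rS\cdot Z}$, Lemma~\ref{lm:conj} yields
\begin{equation}\label{eq:chain}
\begin{aligned}
\dim_\RR\cA(X)=\dim_\CC Z
&\leq k+\dim_\CC\bigl(Y*\sigma(Y)\bigr)\\
&\leq k+2\dim_\CC Y=2\dim_\CC\overline{\rS\cdot X}-k.
\end{aligned}
\end{equation}
If moreover $\rT\subseteq\rS$ is a subtorus and $\overline{\rT\cdot X}$
is $\rS$-stable, then $\overline{\rS\cdot X}=\overline{\rT\cdot X}$ has
dimension at most $\dim_\CC X+\dim_\CC\rT$. Thus both minima are at
least $\dim_\RR\cA(X)$.
\end{proof}

The first inequality in \eqref{eq:chain} is an equality when $\rS$
stabilises $Z$. The second is controlled by the next statement, which
is the heart of the proof.

\begin{prop}\label{prop:key}
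Let $X,Y\subseteq(\CC^*)^n$ be closed, irreducible subvarieties with
$\dim_\CC(X*Y)<\dim_\CC X+\dim_\CC Y$. Then some one-dimensional
subtorus stabilises $X*Y$.
\end{prop}

The idea, carried out in Section~\ref{sec:torus}, is that a family of
factorisations $z=x(t)\,y(t)$ can be run at two different speeds: the
points $x(\lambda t)\,y(t)$ stay in $X\cdot Y$, and their limits for
$t\to0$ sweep out a torus orbit through $z$. In
Section~\ref{sec:proofs} we deduce the theorem, together with a
description of the optimal torus.

\begin{cor}\label{cor:stab}
The identity component of the stabiliser of $X*\sigma(X)$ attains the
second minimum in Theorem~\ref{thm:main}, and it contains every other
subtorus that does.
\end{cor}

\subsection*{Attribution}
Proposition~\ref{prop:key} is an analogue for dimensions of Kneser's
addition theorem \cite{Kn}, and dividing by the stabiliser of a sumset
is standard in that setting. Its counterpart for simple abelian
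varieties in characteristic zero is due to Barth, Prasad and Debarre;
see \cite[Sections~1 and~2]{DM}. Prasad also starts from a curve in a
fibre of the group law, but he continues with its tangent lines, much
as \cite{DRY} does with real fibres. We use instead the leading
exponents of a branch of the curve, a notion familiar from tropical
geometry \cite{Be}. Mikhalkin \cite{Mi} used the conjugate variety to
study the fibres of $\Log$ before \cite{ADT}. From \cite{DRY} we keep
the countability argument that selects a single torus, and the
elementary Lemma~\ref{lm:T}; both are given in full below. Our
contribution is the two-speed limit, which we have not found in the
literature, and the resulting route to Theorem~\ref{thm:main}.

\section{Finding a one-dimensional torus}\label{sec:torus}

\subsection*{Preliminaries}
We rely on four textbook facts.
\begin{enumerate}
\item[(a)] The dimension of a semi-algebraic subset of $\RR^n$ is the
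Krull dimension of its ring of real polynomial functions
\cite[Section~2.8]{BCR}. Tensoring that ring with $\CC$ shows that it
is also the complex dimension of the Zariski closure of the set in
$\CC^n$.
\item[(b)] A proper Zariski-closed subset of an irreducible complex
variety is nowhere dense in the Euclidean topology. By Baire's theorem,
countably many such subsets cannot cover the variety.
\item[(c)] Every nonempty fibre of a morphism $V\to W$ of irreducible
complex varieties has dimension at least $\dim_\CC V-\dim_\CC W$.
\item[(d)] The normalisation of an irreducible complex algebraic curve
is a compact Riemann surface with finitely many points removed. A
nonconstant regular function on the curve is meromorphic on this
compact surface and has a zero there.
\end{enumerate}

\subsection*{The conjugate variety}

\begin{proof}[Proof of Lemma~\ref{lm:conj}]
We have $N\subseteq X\cdot\sigma(X)$. So by (a) it is enough to show
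that a complex polynomial $f$ vanishing on $N$ vanishes on
$X\cdot\sigma(X)$. Let $\varphi$ be a holomorphic parametrisation of
$X$ around a smooth point $\varphi(0)$. For small $s,t$ there is a
convergent expansion, in multi-index notation,
\[ f\bigl(\varphi(s)\,\sigma(\varphi(t))\bigr)
   =\sum_{\alpha,\beta}c_{\alpha\beta}\,s^\alpha\,\sigma(t)^\beta. \]
Setting $t=s$ gives the zero function, whose Wirtinger derivatives at
$0$ are the numbers $\alpha!\,\beta!\,c_{\alpha\beta}$. Hence all
$c_{\alpha\beta}$ are zero, and $f$ vanishes on $U\cdot\sigma(U)$ for
some nonempty Euclidean-open $U\subseteq X$. By (b),
$U\times\sigma(U)$ is Zariski-dense in $X\times\sigma(X)$, so $f$
vanishes on $X\cdot\sigma(X)$.
\end{proof}

\subsection*{A curve at two speeds}
For $v\in\ZZ^n$ and $\lambda\in\CC^*$ put
$\lambda^v:=(\lambda^{v_1},\ldots,\lambda^{v_n})$. For fixed $v\neq0$
these points form a one-dimensional subtorus.

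\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $Z:=X*Y$. We claim that each $z\in X\cdot Y$ lies in one of the
Zariski-closed sets
\[ Z_v:=\{w\in Z\mid\lambda^v w\in Z\text{ for all }\lambda\in\CC^*\},
   \qquad v\in\ZZ^n\setminus\{0\}. \]
The fibre over $z$ of the multiplication map $X\times Y\to Z$ is
isomorphic to
\[ F:=\{x\in X\mid z\,x^{-1}\in Y\}. \]
By (c), $F$ has positive dimension, so it contains an irreducible
curve. Some coordinate is nonconstant on this curve and so has a zero
on the compact Riemann surface from (d). Expanding all $n$ coordinates
in a local parameter $t$ at that zero gives points
\[ x(t)=t^v g(t)\in F\qquad(0<|t|<\varepsilon), \]
where $v\in\ZZ^n\setminus\{0\}$ and $g$ is a holomorphic map from the
whole disc $|t|<\varepsilon$ to $(\CC^*)^n$. Fix $\lambda\in\CC^*$. For
small $t\neq0$ we have $x(\lambda t)\in X$ and $z\,x(t)^{-1}\in Y$, and
therefore
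\[ Z\ \ni\ x(\lambda t)\cdot z\,x(t)^{-1}
   =\lambda^v z\,g(\lambda t)\,g(t)^{-1}
   \ \longrightarrow\ \lambda^v z\qquad(t\to0). \]
As $Z$ is closed, $\lambda^v z\in Z$. So $z\in Z_v$, as claimed.

The preimages of the countably many $Z_v$ thus cover the irreducible
variety $X\times Y$, and by (b) one of them is all of $X\times Y$. For
that $v$ we have $X\cdot Y\subseteq Z_v$, and hence $Z=Z_v$. This says
that $\{\lambda^v\mid\lambda\in\CC^*\}$ stabilises $Z$.
\end{proof}

\section{Proofs of the theorem and its corollary}\label{sec:proofs}

The following lemma supplies the torus $\rT$ in the first formula. The
second formula does not need it.

\begin{lm}\label{lm:T}
Given a closed, irreducible $X\subseteq(\CC^*)^n$, every subtorus $\rS$
contains a subtorus $\rT$ such that $\overline{\rT\cdot X}$ is
$\rS$-stable and has dimension $\dim_\CC X+\dim_\CC\rT$.
\end{lm}

\begin{proof}
Among the subtori $\rT\subseteq\rS$ with
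$\dim_\CC\overline{\rT\cdot X}=\dim_\CC X+\dim_\CC\rT$, which include
$\{1\}$, take one of maximal dimension. Suppose that some
one-dimensional subtorus $\rR\subseteq\rS$ does not stabilise
$\overline{\rT\cdot X}$. Then $\dim_\CC\rR\rT=\dim_\CC\rT+1$, and the
irreducible variety $\overline{\rR\rT\cdot X}$ strictly contains
$\overline{\rT\cdot X}$. Its dimension is therefore at least, and hence
exactly, $\dim_\CC X+\dim_\CC\rR\rT$, contradicting maximality. So all
one-dimensional subtori of $\rS$ stabilise $\overline{\rT\cdot X}$, and
they generate $\rS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to attain the upper bounds. Let $\rS$ be the largest
subtorus stabilising $Z:=X*\sigma(X)$, that is, the identity component
of the stabiliser of $Z$. With $k$ and $Y$ as in \eqref{eq:split},
\[ Z=(\CC^*)^k\times\bigl(Y*\sigma(Y)\bigr). \]
No one-dimensional subtorus $\rR\subseteq(\CC^*)^{n-k}$ stabilises
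$Y*\sigma(Y)$, for otherwise the larger torus $(\CC^*)^k\times\rR$
would stabilise $Z$. By Proposition~\ref{prop:key}, applied to $Y$ and
$\sigma(Y)$, the variety $Y*\sigma(Y)$ has dimension $2\dim_\CC Y$. So
equality holds throughout \eqref{eq:chain}:
\[ \dim_\RR\cA(X)=2\dim_\CC\overline{\rS\cdot X}-\dim_\CC\rS. \]
This proves the second formula. For $\rT\subseteq\rS$ as in
Lemma~\ref{lm:T}, the variety
$\overline{\rS\cdot X}=\overline{\rT\cdot X}$ has dimension
$\dim_\CC X+\dim_\CC\rT$, and substituting this proves the first.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stab}]
We have just seen that this torus attains the minimum. Any subtorus
$\rS$ attaining it gives equality in \eqref{eq:chain}, so the
irreducible varieties $Z\subseteq\overline{\rS\cdot Z}$ have the same
dimension. They therefore coincide, and the connected group $\rS$
stabilises $Z$.
\end{proof}

\begin{ex}[the plane again]
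For the plane $X$ of Example~\ref{ex:plane}, the amoeba has interior
points, because any four lengths close to $1$ are the sides of a plane
quadrilateral. Hence $X*\sigma(X)=(\CC^*)^3$ by Lemma~\ref{lm:conj}.
Although $X$ has no torus symmetry, Corollary~\ref{cor:stab} selects
$\rS=(\CC^*)^3$, for which the second formula gives $2\cdot3-3=3$.
\hfill$\clubsuit$
\end{ex}

\end{document}
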